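\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[The Louvain algorithm from singletons]{The Louvain algorithm from singletons: exact recovery in dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the Louvain algorithm on the stochastic block model with two blocks of size $n/2$ and edge probabilities $p>q$ bounded away from $0$ and $1$. The algorithm starts with each vertex in a community of its own and moves vertices greedily so as to increase the modularity.

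We prove that with high probability it returns exactly the two blocks once $p-q\ge n^{-1/2}\operatorname{polylog} n$, which is optimal up to the polylogarithmic factor. With three blocks it fails with probability bounded away from zero, even for constant $p$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

The Louvain algorithm~\cite{BGLL} partitions the vertex set of a graph $G=(V,E)$ into \emph{communities}. Let $G$ have $m$ edges, adjacency matrix $A$ and degrees $d_v$, and put $B_{xy}=A_{xy}-d_xd_y/(2m)$. The \emph{modularity}~\cite{NG} of a partition $\cP$ and the \emph{gain} of a set $S$ for a vertex $v$ are
$$Q(\cP)=\frac1{2m}\sum_{S\in\cP}\sum_{x,y\in S}B_{xy},\qquad g_v(S)=\sum_{x\in S\setminus\{v\}}B_{vx}=e(v,S)-\frac{d_v\vol(S\setminus\{v\})}{2m},$$
where $e(v,S)$ counts the neighbours of $v$ in $S$ and $\vol$ is the sum of the degrees. Moving $v$ from $S$ to $S'$ changes $Q$ by $(g_v(S')-g_v(S))/m$.

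Initially all communities are singletons. A \emph{sweep} visits every vertex once. The visited vertex moves to the community of largest gain among those containing one of its neighbours, provided that this increases $Q$; ties are resolved by a fixed order on the subsets of $V$. Sweeps are repeated until no vertex can move, and the partition is then called \emph{stable}. Next, every community is contracted to a vertex and the procedure is repeated on the resulting weighted graph, until nothing changes. We take the order of the first sweep to be uniformly random. Later orders are arbitrary.

This is one of the most widely used clustering methods for networks, partly because it needs neither an initial guess nor the number of communities. Its success is largely unexplained. The standard test case is the \emph{stochastic block model} $G(n,p,q)$. Here $V$ is split into hidden blocks $V_+,V_-$ of size $n/2$, and edges appear independently, with probability $p$ inside a block and $q<p$ between the blocks.

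Bickel and Chen~\cite{BC} gave conditions under which the partition of \emph{maximum} modularity recovers the blocks, but this says nothing about a greedy search. Cohen-Addad, Kosowski, Mallmann-Trenn and Saulpic~\cite{CKMS} took up the open problem of explaining the success of the algorithm. They proved exact recovery for $(p-q)/\sqrt p\ge n^{-1/6+\varepsilon}$, for a version that starts from a random partition into two equal parts. For the algorithm itself, which starts from $n$ singletons and has to discover the number of blocks, we know of no earlier guarantee, even for constant $p$ and $q$. Our main result solves this problem for dense graphs.

\begin{theorem}\label{thm:main}
Fix $\theta>0$. Suppose that $\theta\le q<p\le1-\theta$ and $p-q\ge n^{-1/2}\log^{85}n$. Then with probability $1-o(1)$ the Louvain algorithm on $G(n,p,q)$ returns the partition $\{V_+,V_-\}$.
\end{theorem}

No algorithm can do this when $p-q=o(\sqrt{\log n/n})$, see~\cite{MNS}. Thus only the power of the logarithm can be improved, and we have not optimised it. The restriction to two blocks cannot be dropped.

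\begin{proposition}\label{prop:three}
Fix $0<q<p<1$ and consider the same model with three equal blocks $V_1,V_2,V_3$. With probability bounded away from zero, the Louvain algorithm returns $\{V_1\cup V_2,V_3\}$.
\end{proposition}

Our starting point is the argument by which Fountoulakis, Kang and Makai~\cite{FKM} proved that majority dynamics on dense random graphs reaches unanimity (see~\cite{GS} for sparser graphs). A chance imbalance is amplified, because shifting a vote of variance $s$ by $a$ changes the probability of its outcome by order $a/\sqrt s$. Once the imbalance is large, an estimate valid for all configurations simultaneously completes the proof. We apply this to the vote that a vertex holds among the communities.

Several other local algorithms have been studied on $G(n,p,q)$, all with the number of parts given in advance. Jerrum and Sorkin~\cite{JS} analysed the Metropolis algorithm for $p-q\ge n^{-1/6+\varepsilon}$, and Carson and Impagliazzo~\cite{CI} analysed hill-climbing. Liu et al.~\cite{LMRRW} obtained weak recovery for Glauber dynamics. The closest relatives of the first sweep are the linear-time algorithm of Condon and Karp~\cite{CK}, which grows two sets greedily and succeeds for $p-q\ge n^{-1/2+\varepsilon}$, and the streaming heuristics that Stanton~\cite{St} compared with P\'olya urns.

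Section~\ref{sec:outline} gives a heuristic and an outline. Sections~\ref{sec:begin} and~\ref{sec:end} treat the beginning and the remainder of the run, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Two Gaussian estimates are proved in Section~\ref{sec:gauss}, and Proposition~\ref{prop:three} in Section~\ref{sec:three}. We end with some open questions.

\section{Heuristic and proof outline}\label{sec:outline}

Number the vertices $1,\dots,n$ in the order of the first sweep, so that vertex $t$ is visited at step $t$. Let $\sigma_v=\pm1$ be the label of the block of $v$, and put
$$r=\frac{p+q}2,\qquad \delta=\frac{p-q}2,\qquad \nu=\delta^{-2}.$$
The \emph{bias} of a set $S$ is $M(S)=\sum_{x\in S}\sigma_x$. The gain $g_t(S)$ is roughly $\delta\sigma_tM(S)$ plus a noise of order $\sqrt{|S|}$. Suppose that two communities of size about $t$ compete and that their biases differ by $M$. By the estimate behind~\cite{FKM}, the difference has a drift of order $\delta M/\sqrt t$. It should therefore grow like $\exp(c\delta\sqrt t)$ and decide the vote after $\nu\operatorname{polylog}n$ steps.

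There are two obstacles. First, new communities keep appearing, and we have to show that there are few of them (Lemma~\ref{lem:few}). Second, with many competitors there are many unstable equilibria, and we cannot follow a single imbalance. We therefore apply the amplification estimate to one step at a time. When a vertex joins a community, it raises the mean gain of that community for its own label by about $\delta$. If the vote was not yet decided, the same choice becomes more likely by a factor $1+\Omega(\delta/\sqrt t)$. Reading the process backwards shows that the expected product of all these factors is essentially at most the number of final states. So few votes can be undecided (Lemma~\ref{lem:wrong}). The backward reading is borrowed from the fluctuation theorems of statistical physics~\cite{Se}. Here it gives a quantitative form of the principle that urns avoid unstable equilibria~\cite{Pe}.

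After that, two communities hold almost all visited vertices. As in~\cite{FKM}, we finish with estimates that hold for all partitions at once (Section~\ref{sec:end}).

Throughout, $n$ is large, and $c$, $C$ and implied constants are positive and depend only on $\theta$. We set
$$L=\lceil\log^2n\rceil,\quad K=L^{22},\quad T=\lceil\nu L^{55}\rceil,\quad N=\lfloor n/(KL^2)\rfloor,\quad \eta=L/\sqrt N.$$
The hypothesis of Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:par}
T\le N/L^4,\qquad\text{that is,}\qquad \eta\sqrt T\le1/L.
\end{equation}
We write \emph{w.h.p.} for probability $1-o(1)$ and \emph{w.o.p.} (with overwhelming probability) for probability at least $1-e^{-cL}$. By Hoeffding's inequality, w.o.p.
\begin{equation}\label{eq:labels}
|M([t])|\le\sqrt{tL}\quad\text{for all }t\le n.
\end{equation}
We fix labels with this property. Thus $xy$ is an edge with probability $r+\delta\sigma_x\sigma_y$.

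We will also use the following standard fact. Let $Y_t\in[0,1]$ be adapted to a filtration $(\F_t)$ and let $\bar Y_t=\EE[Y_t\mid\F_{t-1}]$. Then w.o.p. all partial sums satisfy
\begin{equation}\label{eq:comp}
\sum Y_t\le2\sum\bar Y_t+L\qquad\text{and}\qquad\sum\bar Y_t\le2\sum Y_t+L,
\end{equation}
because $\exp(\sum Y_t-2\sum\bar Y_t)$ and $\exp(\frac12\sum\bar Y_t-\sum Y_t)$ are supermartingales.

\section{The first $T$ steps}\label{sec:begin}

This section is devoted to the following lemma.

\begin{lemma}[Two leaders]\label{lem:leaders}
W.h.p., after $T$ steps there are two distinct communities $S_+,S_-$ such that all but $o(T)$ of the vertices $v\le T$ lie in $S_{\sigma_v}$.
\end{lemma}

The gains involve the degrees, so even the first step depends on the whole graph. In particular, a vertex that joins a singleton picks one of least degree. We begin by locating these vertices. Let $U=[N]$, let $D$ be the $KL$-th smallest degree in $V\setminus U$, and let $W=\{x\notin U:d_x\le D+1\}$.

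\begin{lemma}[Low degrees]\label{lem:seeds}
W.h.p. $|W|\le KL^2$, and every vertex of $U$ has degree larger than $D+1$ and more than $K$ neighbours in $W$.
\end{lemma}

We expose the graph gradually, in the spirit of~\cite{GNS}. For $\tau=\pm$ let $U_t^\tau=\{x\in U:x>t,\ \sigma_x=\tau\}$. By~\eqref{eq:labels} we have $|U_t^\tau|\ge N/3$ for $t\le T$. First reveal $G-U$ and the numbers $e(x,U_0^\pm)$ for $x\notin U$, which determine $W$. Then reveal all edges between $U$ and $V\setminus(U\cup W)$. This defines $\F_0$. To obtain $\F_t$ from $\F_{t-1}$, reveal the edges from $t$ to $W\cup[t-1]$ and the two numbers $e(t,U_t^\pm)$.

Given $\F_t$, the degrees in $W\cup[t]$ are known. The neighbourhoods of these vertices in $U_t^\pm$ are independent uniformly random subsets of known sizes, and the edges inside $U\setminus[t]$ are still unconditioned. Put
$$\varphi_x^\tau(t)=\frac{e(x,U_t^\tau)}{|U_t^\tau|},\qquad b_v=e(v,V\setminus(U\cup W))-\EE\, e(v,V\setminus U).$$
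Then, given $\F_{t-1}$, vertex $t$ is joined to each $x\in W\cup[t-1]$ independently with probability $\varphi_x^{\sigma_t}(t-1)$. By Hoeffding's inequality and Lemma~\ref{lem:seeds}, w.h.p. we have $|2m-rn^2|\le n\sqrt L$ and, for all $0\le t\le T$, $v\in U$, $x\in W\cup[t]$ and $\tau=\pm$,
\begin{equation}\label{eq:typ}
\begin{gathered}
|W|\le KL^2,\qquad |b_v|\le2\sqrt{nL},\qquad|d_x-rn|\le\sqrt{nL},\\
|\varphi_x^\tau(t)-r-\delta\tau\sigma_x|\le\sqrt{L/N},\qquad\Big|\sum_{y\le t}\big(\varphi_y^\tau(t)-r-\delta\tau\sigma_y\big)\Big|\le1.
\end{gathered}
\end{equation}

The number $m$ is not revealed, so we guess it. For an integer $\mu$ with $|\mu-rn^2|\le n\sqrt L$, the \emph{$\mu$-process} is defined as follows. Gains are computed with $\mu$ in place of $2m$, and the communities that are not singletons are called \emph{clusters}. At step $t$, vertex $t$ takes the option of largest gain among the clusters and those of its neighbours in $W$ that are still singletons. If it takes such a neighbour, it \emph{founds} a cluster, and the neighbour is the \emph{seed} of that cluster. The process halts after step $T$, or earlier if $K$ clusters exist, if~\eqref{eq:typ} fails, or if $t$ has no singleton neighbour in $W$. It is adapted to $(\F_t)$.

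We number the clusters $S_1,S_2,\dots$ in order of foundation and write $s_j=|S_j|$ and $M_j=M(S_j)$. Step $t$ is \emph{right} if $t$ joins a cluster $S_j$ for which, before the step, $\sigma_tM_j>0$ and $\sigma_tM_j>\sigma_tM_k$ for all $k\ne j$. All other steps are \emph{wrong}.

\begin{lemma}[Few clusters]\label{lem:few}
W.o.p. the $\mu$-process founds fewer than $K$ clusters.
\end{lemma}

\begin{lemma}[Few wrong steps]\label{lem:wrong}
With probability $1-O(n^{-3})$ the $\mu$-process makes $O(T/\sqrt L)$ wrong steps.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:leaders}]
By a union bound, w.h.p. Lemmas~\ref{lem:few} and~\ref{lem:wrong} hold for all $\mu$, and hence for $\mu=2m$. Assume also~\eqref{eq:typ} and the conclusion of Lemma~\ref{lem:seeds}. Then the $2m$-process makes all $T$ steps. By induction these are the steps of the algorithm, because the best singleton neighbour of $t$ lies in $W$ and has gain $1-r+o(1)>0$.

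The quantity $\max(0,\max_jM_j)$ increases by one at a right step of label $+$, is unchanged at a right step of label $-$, and drops by at most one at a wrong step. So some cluster has bias at least $(1/2-o(1))T$ at time $T$. By~\eqref{eq:labels} it contains all but $o(T)$ of the visited vertices of label $+$. The same holds for the label $-$, and the two clusters have biases of opposite signs.
\end{proof}

\subsection{The seeds: proof of Lemma~\ref{lem:seeds}}

For $x\in V$ let $D_x$ be the $KL$-th smallest degree in $G-x$ among the vertices outside $U\cup\{x\}$. It is independent of the edges at $x$, and $D\le D_x+1$.

The degree $d_x$ contains an independent summand $Y\sim\operatorname{Bin}(n/2,q)$, and $\PP[Y=y]\le C\,\PP[Y=y-3]$ for $y\ge qn/4$. Hence
$$\PP[d_x\le D+1]\le\PP[d_x\le D_x+2]\le C\,\PP[d_x<D_x]+e^{-cn}.$$
Let $I$ consist of $x$ and the vertices of its block outside $U$. If $d_x<D_x$, then fewer than $KL$ other members of $I$ have degree at most $d_x$. At most $KL$ members of $I$ can have this property, and they are exchangeable. So $\PP[d_x\le D+1]=O(KL/n)$. Markov's inequality now gives the bound on $|W|$ and the claim on the degrees in $U$.

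For $v\in U$ we have $D_v\le D$, so the $KL$ vertices defining $D_v$ lie in $W$. They are chosen independently of the edges at $v$, and so w.o.p. more than $K$ of them are adjacent to $v$. \qed

\subsection{The number of clusters: proof of Lemma~\ref{lem:few}}

Say that $S_j$ \emph{repels} the label $\tau$ if $\tau\delta M_j<-\sqrt{s_j}$. Since $s_j\ge|M_j|$, this implies $|M_j|>\nu$. Statements about step $t$ are conditional on $\F_{t-1}$ and assume that the process has not halted.

\begin{claim}\label{clm:step}
Let $\sigma=\sigma_t$.
\begin{enumerate}
\item[(i)] W.o.p. $|g_t(S_j)-\delta\sigma M_j|\le\sqrt{Ls_j}$ for all $j$, and the best singleton has gain $1-r+o(1)$.
\item[(ii)] If at least $L$ clusters do not repel $\sigma$, then w.o.p. $t$ does not found a cluster.
\item[(iii)] If $s_j\ge2s_k$, $\sigma M_j\ge0$ and $S_k$ does not repel $-\sigma$, then
$$\PP[t\text{ joins }S_k]\le C\,\PP[t\text{ joins }S_j]+e^{-cL}.$$
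\end{enumerate}
\end{claim}

\begin{proof}
Put $\hat g(S)=e(t,S)-r|S|$. W.o.p. $|d_t-rn|\le3\sqrt{nL}$ and $t$ has a singleton neighbour in $W$. By~\eqref{eq:typ} we then have $g_t(S_j)=\hat g(S_j)+O(\eta s_j)$, while $\hat g(S_j)$ has mean $\delta\sigma M_j+O(\eta s_j)$. As $\eta s_j=O(\sqrt{s_j}/L)$, Hoeffding's inequality gives (i).

For a non-empty subset $S$ of a cluster we have
\begin{equation}\label{eq:be}
\PP\big[\hat g(S)\ge(1-r)\sqrt{|S|}\big]\ge c\qquad\text{whenever}\qquad\EE\,\hat g(S)\ge-2\sqrt{|S|}.
\end{equation}
For large $|S|$ this follows from the Berry--Esseen theorem, and for bounded $|S|$ it suffices that $t$ be adjacent to all of $S$. These events are independent for different clusters. Since $s_j\ge2$, each of them makes its cluster better than every singleton. This proves (ii).

For (iii), replace the probability of each edge from $t$ to $x\in S_j\cup S_k$ by $r+\delta\sigma\sigma_x$. The log-likelihood ratio is a sum of $O(T)$ independent terms of size $O(\eta)$ and mean $O(\eta^2)$. By~\eqref{eq:par} it is $o(1)$ w.o.p. under both laws. So probabilities change by at most a factor $2$ and an additive $e^{-cL}$, and we may work with the new law.

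Let $Y$ be the largest gain of an option other than $S_j,S_k$, computed after replacing the contribution of $S_j\cup S_k$ to $d_t$ by its mean. Then $Y$ is independent of the edges from $t$ to $S_j\cup S_k$. W.o.p. the replacement changes these gains by $O(\sqrt{Ls_j}\,T/n)=o(\sqrt{s_j})$.

Split $S_j=S'\cup S''$ with $|S'|=s_k$, where $S'$ contains as many vertices of label $-\sigma$ as $S_k$ does, or all those of $S_j$ if there are fewer. This is possible because $S_j$ has at least $s_j/2\ge s_k$ vertices of label $\sigma$. Then $\hat g(S')$ stochastically dominates $\hat g(S_k)$. Moreover, either $S''$ contains only the label $\sigma$, or $\delta\sigma M(S'')=\delta\sigma(M_j-M_k)\ge-\sqrt{s_k}$. In both cases~\eqref{eq:be} applies to $S''$.

Put $\kappa=(1-r)\sqrt{s_j/2}$. Outside an event of probability $e^{-cL}$, joining $S_k$ requires $\hat g(S_k)\ge Y-\kappa/3$, whereas $t$ joins $S_j$ if
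$$\hat g(S')\ge\max(\hat g(S_k),Y-\kappa/3)\qquad\text{and}\qquad\hat g(S'')\ge\kappa.$$
Comparing $\hat g(S')$ with an independent copy of $\hat g(S_k)$ shows that the first of these events has probability at least $\frac12\PP[\hat g(S_k)\ge Y-\kappa/3]$. The second is independent of the first and has probability at least $c$.
\end{proof}

Assume that the events in (i) and (ii) hold at every step and that $K$ clusters are founded. By symmetry we may suppose that at least half of the founders have label $+$. Call a cluster \emph{negative} if it repels $+$. Just before a foundation by a vertex of label $+$,
\begin{equation}\label{eq:found}
\text{fewer than $L$ clusters are not negative, and $\delta M_j\le2\sqrt{Ls_j}$ for all $j$.}
\end{equation}
Call a cluster \emph{fresh} if its founder has label $+$ and it has never been negative. By~\eqref{eq:found} there are never more than $L$ fresh clusters.

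Give $S_j$ a \emph{credit} whenever $M_j\le0$ and a vertex of label $-$ joins a fresh cluster of size at most $s_j/2$. By (iii) and~\eqref{eq:comp}, w.o.p. at all times
\begin{equation}\label{eq:credit}
\text{every cluster $S_j$ has at most $CL(s_j+L)$ credits.}
\end{equation}

Let $t_0<\dots<t_k$ be the times of every $L$-th foundation by a vertex of label $+$, so that $k\ge K/(3L)$. \emph{Round} $i$ consists of the steps $t_{i-1},\dots,t_i-1$. By~\eqref{eq:found}, one of the $L$ clusters founded by the label $+$ in round $i$ is negative at the end of the round. Call it $\Gamma_i$.

Let $h=\lfloor\nu/4\rfloor\ge1$. At least $\nu-1\ge h$ vertices of label $-$ joined $\Gamma_i$ while it was fresh. Let $z_i$ be its size just before the $h$-th of them joined. At that moment it had at least $z_i-h$ members of label $+$. This has two consequences. First, the joining vertex had positive gain, so (i) gives $\delta(z_i-2h)\le\sqrt{Lz_i}$, whence $z_i=O(Lh)$. Second, from the end of round $i$ onwards,
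$$|\Gamma_i|\ge2(z_i-h)+\nu\ge2(z_i+h).$$

By the pigeonhole principle there are $2\ell$ rounds, with $\ell\ge cK/L^2$, whose values $z_i$ differ by at most $h$. Call the first $\ell$ of them early and the others late. Let $i$ be early and $i'$ late, so that $|\Gamma_i|\ge2z_{i'}$ throughout round $i'$. Suppose that $\Gamma_i$ is negative at the start of round $i'$. Then either it gains $h$ members in that round, or its bias stays non-positive and it receives $h$ credits from the vertices joining $\Gamma_{i'}$.

By~\eqref{eq:found}, all but $2L$ of the early clusters are negative at the start of at least half of the late rounds. By~\eqref{eq:credit}, each of these has size at least $ch\ell/L-L\ge c\nu K/L^3$ just before step $t_k$. At least $\ell-3L$ of them are negative at that time. But $\sum_jM_j\ge-\sqrt{TL}-K$ by~\eqref{eq:labels}, and so~\eqref{eq:found} yields
$$\frac{cK}{L^2}\sqrt{\frac{\nu K}{L^3}}\le\sum_{S_j\text{ negative}}\sqrt{s_j}\le\delta\sum_{S_j\text{ negative}}|M_j|\le CL^{3/2}\sqrt T.$$
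Hence $T\ge c\nu K^3/L^{10}=c\nu L^{56}$, a contradiction. \qed

\subsection{The amplification: proof of Lemma~\ref{lem:wrong}}\label{sec:amp}

We condition on $\F_0$. The aim is to describe each step, up to small errors, by a state that takes few values.

The degrees of the members of a cluster shift its mean gain, and we record this shift by randomised rounding. For a visited vertex $x$ put
$$\omega_x^\tau=\varphi_x^\tau(x)-d_x/n-\delta\tau\sigma_x.$$
Unless~\eqref{eq:typ} fails, $|\omega_x^\tau|\le\eta/2$. At the end of step $x$ draw \emph{marks} $\rho_x=(\rho_x^+,\rho_x^-)\in\{\pm1\}^2$ from the law
$$\Pi_\rho(\omega_x)=\prod_{\tau=\pm}\frac{1+\rho^\tau\langle\omega_x^\tau/\eta\rangle}2\in\Big[\frac1{16},\frac9{16}\Big],$$
where $\langle\cdot\rangle$ denotes truncation to $[-1/2,1/2]$, and add them to $\F_x$. Let $y_j^\tau$ be the sum of $\rho_x^\tau$ over the members of $S_j$ other than the seed.

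\begin{claim}\label{clm:track}
W.o.p., after every step $t$ at which~\eqref{eq:typ} holds, we have for all $j$ and $\tau$
\begin{equation}\label{eq:track}
\Big|\sum_{x\in S_j}\big(\varphi_x^\tau(t)-d_x/n\big)-\delta\tau M_j-\eta y_j^\tau\Big|\le1.
\end{equation}
\end{claim}

\begin{proof}
The seed contributes $O(\eta)$. The other members contribute
$$\sum_x(\omega_x^\tau-\eta\rho_x^\tau)+\sum_x\big(\varphi_x^\tau(t)-\varphi_x^\tau(x)\big).$$
Up to the halting time, the first sum is a martingale with increments $O(\eta)$. So w.o.p. it is $O(\eta\sqrt{TL})=o(1)$.

The second sum is a martingale too. Indeed, $\varphi_x^\tau$ does not change at step $t$ unless $\sigma_t=\tau$, and then it changes by $(\varphi_x^\tau(t-1)-A_{tx})/|U_t^\tau|$. The increments of the sum are thus conditionally sub-Gaussian with variance proxy $O(T/N^2)$. So w.o.p. the sum is $O(T\sqrt L/N)=o(1)$.
\end{proof}

From now on we also halt if~\eqref{eq:track} fails. The \emph{state} $X_t$ after step $t$ lists, for each $j\le K$, the numbers $s_j^\pm$ of members of $S_j$ with label $\pm$ and the integers $y_j^\pm$. All four are zero if $S_j$ does not yet exist. The \emph{move} at step $t$ is $i_t=(j,\rho_t)$, where $S_j$ is the cluster that $t$ joins or founds. Let $\pi_t(i)$ be the probability of the move $i$ given $\F_{t-1}$.

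We compare step $t$ with the following \emph{Gaussian urn}. Let $X$ be a state and $\sigma=\sigma_t$. Take independent centred normal variables $\zeta_1,\dots,\zeta_K,\xi^+,\xi^-$, where $\zeta_j$ has variance $v_j=p(1-p)s_j^\sigma+q(1-q)s_j^{-\sigma}$ and $\xi^\tau$ has the variance of $e(t,U_t^\tau)$, which is of order $N$. Set $G_0=0$ and
\begin{gather*}
\Delta=b_t+\sum_k\zeta_k+\xi^++\xi^-,\qquad \tilde\omega^\tau=\frac{\xi^\tau}{|U_t^\tau|}-\frac\Delta n,\\
G_j=\delta\sigma M_j+\eta y_j^\sigma+\zeta_j-\frac{s_j}n\Delta,\qquad H_j=G_j-\max_{0\le k\le K,\ k\ne j}G_k.
\end{gather*}
For a move $i=(j,\rho)$ define
$$f_t(i\mid X)=\EE\big[\one\{H_j>0\}\,\Pi_\rho(\tilde\omega)\big].$$
For every state $X$ we have $\sum_if_t(i\mid X)\le1$.

Call a move $(j,\rho)$ \emph{large} if $s_j\ge L^4$ before it is made. The next two lemmas are proved in Section~\ref{sec:gauss}. The second is our version of the amplification estimate of~\cite{FKM}.

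\begin{lemma}[Approximation]\label{lem:approx}
Write $f(i)=f_t(i\mid X_{t-1})$. Every large move $i=(j,\rho)$ satisfies
$$|\pi_t(i)-f(i)|\le C\sqrt{L^3/s_j}\,f(i)+e^{-cL}.$$
Moreover, $1-\sum_{i\text{ large}}f(i)\le C\big(1-\sum_{i\text{ large}}\pi_t(i)\big)+n^{-9}$.
\end{lemma}

\begin{lemma}[Reinforcement]\label{lem:reinf}
Let $i=(j,\rho)$ be a large move at step $t$ that leads from the state $X$ to the state $X'$. If $f_t(i\mid X)\ge n^{-5}$, then
$$\log\frac{f_t(i\mid X')}{f_t(i\mid X)}\ge\frac{c\delta}{\sqrt T}\,\one\{\text{the step is wrong}\}-\frac{CL}{s_j}.$$
\end{lemma}

Below, $\sum^*$ and $\prod^*$ run over the steps at which a large move is made. There are at most $KL^4$ other steps.

\emph{Reading forwards.} Let $I_t$ be the set of large moves with $f(i)\ge n^{-5}$. By Lemma~\ref{lem:approx}, with probability $1-O(n^{-3})$ every large move that is made lies in $I_t$.

Put $\lambda_t=\pi_t(i_t)/f(i_t)$ if $i_t\in I_t$, and $\lambda_t=1$ otherwise. Put $Y_t=L^4/s_j$ if a large move $(j,\rho)$ is made at step $t$, and $Y_t=1$ otherwise. Lemma~\ref{lem:approx} gives
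$$\EE[\lambda_t\mid\F_{t-1}]=1+\sum_{i\in I_t}(\pi_t(i)-f(i))+\sum_{i\in I_t}\frac{(\pi_t(i)-f(i))^2}{f(i)}\le1+C\bar Y_t+n^{-4},$$
where the first sum was bounded by $1-\sum_{i\in I_t}f(i)$. Hence $\prod_t\lambda_te^{-C\bar Y_t-n^{-4}}$ is a supermartingale. Each cluster passes through each size at most once, so $\sum Y_t=O(KL^4\log n)$. By~\eqref{eq:comp} and Markov's inequality, with probability $1-O(n^{-3})$,
\begin{equation}\label{eq:fwd}
\sum\nolimits^*\log\frac{\pi_t(i_t)}{f_t(i_t\mid X_{t-1})}\le KL^5.
\end{equation}

\emph{Reading backwards.} A \emph{history} $\gamma$ is a sequence of at most $T$ moves together with the labels of the seeds. It determines the states $X_t$. For each fixed $\gamma$, successive conditioning gives
$$\EE\Big[\one\{\text{the process follows }\gamma\}\prod\nolimits^*\pi_t(i_t)^{-1}\Big]\le1.$$
Therefore
$$\EE\prod\nolimits^*\frac{f_t(i_t\mid X_t)}{\pi_t(i_t)}\le\sum_\gamma\prod\nolimits^*f_t(i_t\mid X_t).$$

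To bound the right-hand side, fix the length of $\gamma$, its final state, and the times and full descriptions of the steps that are not large. There are $\exp(O(KL^4\log n))$ ways to do this. Now choose the large moves in decreasing order of time. When $i_t$ is chosen, the state $X_t$ is known, the weights $f_t(\cdot\mid X_t)$ sum to at most one, and the choice determines $X_{t-1}$. So these histories contribute at most one in total. By Markov's inequality, w.o.p.
\begin{equation}\label{eq:bwd}
\sum\nolimits^*\log\frac{f_t(i_t\mid X_t)}{\pi_t(i_t)}\le KL^5.
\end{equation}

Add~\eqref{eq:fwd} and~\eqref{eq:bwd} and apply Lemma~\ref{lem:reinf}. The terms $CL/s_j$ sum to $O(KL\log n)$. Hence the number of wrong steps is at most
$$KL^4+C\sqrt{T\nu}\,KL^5=O(T/\sqrt L),$$
because $KL^5=L^{27}$ and $T/\nu\ge L^{55}$. \qed

\section{The remaining steps}\label{sec:end}

The rest of the run is controlled by properties of $G$ alone. Write $B=\delta\sigma\sigma^{\mathsf T}+R$. Let $R^{(t)}$ be the strictly lower triangular part of the top left $t\times t$ block of $R$. We claim that w.h.p.
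\begin{equation}\label{eq:norms}
\|R^{(t)}\|\le C\sqrt{tL}\ \text{ for all }t,\qquad\|R\|\le C\sqrt{nL},\qquad\|R\one_{V_\pm}\|_\infty\le C\sqrt{nL}.
\end{equation}
Indeed, off the diagonal $R_{xy}=(A_{xy}-\EE A_{xy})+(r-d_xd_y/(2m))$, and w.h.p. the second term is $O(\sqrt{L/n})$ uniformly. In particular all entries of $B$ and $R$ are bounded. A $t\times t$ matrix of independent centred entries bounded by one has norm at most $C(\sqrt t+a)$ with probability at least $1-2e^{-a^2}$, see~\cite[Theorem~4.4.5]{Ve}. This gives the first two bounds, and Hoeffding's inequality gives the third.

Given two communities $S_+,S_-$, call $v$ \emph{misplaced} if $v\notin S_{\sigma_v}$.

\begin{lemma}[The end of the first sweep]\label{lem:sweep}
Assume~\eqref{eq:norms} and the conclusion of Lemma~\ref{lem:leaders}. Then only $o(T)$ vertices are misplaced at the end of the first sweep.
\end{lemma}

\begin{proof}
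Name each community after the vertex it contained initially, and let $P_a$ be community $a$ at the end of the sweep. When $v$ is visited, the members of community $a$ other than $v$ are $P_a\cap[v-1]$ and possibly $a$ itself. So its gain is
$$\delta\sigma_vM(P_a\cap[v-1])+(R^{(n)}\one_{P_a})_v+O(1).$$
Call $v>T$ \emph{noisy} if the middle term exceeds $\delta v/10$ in absolute value for some $a$. By~\eqref{eq:norms},
$$\sum_{v\le t}\sum_a(R^{(n)}\one_{P_a})_v^2\le CLt^2.$$
Hence each interval $(t/2,t]$ contains $O(L\nu)$ noisy vertices, and there are $O(L\nu\log n)=o(T)$ in total.

We show by induction that every $v>T$ that is not noisy ends up in $S_{\sigma_v}$. When $v$ is visited, only $o(T)$ earlier vertices are misplaced. By~\eqref{eq:labels} and since $\delta T\to\infty$, the gain of $S_{\sigma_v}$ is at least $(0.4-o(1))\delta v$, and every other gain is at most $(0.1+o(1))\delta v$. A community of positive gain contains a neighbour of $v$, so $v$ moves to $S_{\sigma_v}$ or stays there.
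\end{proof}

\begin{lemma}[Stable partitions]\label{lem:stable}
Assume~\eqref{eq:norms}. Let $\cP_0$ be a partition with at most $n/100$ misplaced vertices. Then every stable partition $\cP$ with $Q(\cP)\ge Q(\cP_0)$ equals $\{V_+,V_-\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:norms}, every partition satisfies
\begin{equation}\label{eq:Q}
2mQ=\delta\sum_SM(S)^2+O(n\sqrt{nL})=\delta\Big(\sum_SM(S)^2+o(n^2)\Big).
\end{equation}
For $\cP_0$ the sum is at least $0.48n^2$, so for $\cP$ it is at least $0.47n^2$. Let $S_+$ and $S_-$ now be the communities of $\cP$ of largest and smallest bias. The sum is at most $\frac n2(M(S_+)-M(S_-))$. It follows that $\tau M(S_\tau)\ge0.44n$, and that $\tau M(S)\le0.06n$ for every $S\ne S_\tau$.

Let $Y$ be the set of misplaced vertices. Put $e_{S_\tau}=\one_{S_\tau}-\one_{V_\tau}$, and $e_S=\one_S$ for the other communities. Then $\sum_S\|e_S\|^2=2|Y|$.

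Let $v\in Y$ lie in the community $S$. Stability gives $g_v(S_{\sigma_v})\le\max(0,g_v(S))$. Together with the third bound in~\eqref{eq:norms}, this forces
$$|(Re_{S_{\sigma_v}})_v|+|(Re_S)_v|\ge0.38\,\delta n-O(\sqrt{nL})\ge\delta n/3.$$
Squaring and summing over $v\in Y$, we obtain
$$|Y|\,\delta^2n^2/18\le\sum_S\|Re_S\|^2\le CnL\,|Y|.$$
Since $\delta^2n/L\to\infty$, the set $Y$ is empty.
\end{proof}

\section{Reaching the planted partition: proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemmas~\ref{lem:leaders} and~\ref{lem:sweep}, w.h.p. the first sweep leaves $o(n)$ vertices misplaced. Every later move increases the modularity, so the sweeps end in a stable partition of at least this modularity. By Lemma~\ref{lem:stable} it is $\{V_+,V_-\}$.

The contracted graph has two vertices. Merging them would give modularity zero, whereas $Q(\{V_+,V_-\})>0$ by~\eqref{eq:Q}. So the algorithm stops and returns $\{V_+,V_-\}$. \qed

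\section{The Gaussian urn: proofs of Lemmas~\ref{lem:approx} and~\ref{lem:reinf}}\label{sec:gauss}

We use two classical results. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Sakhanenko~\cite{Sa}]\label{thm:sak}
A sum of $k$ independent centred variables bounded by one can be coupled with a centred normal variable of the same variance so that, for all $a>0$, they differ by more than $a$ with probability at most $(1+k)e^{-ca}$. Here $c$ is an absolute constant.
\end{theorem}

\begin{theorem}[Gaussian isoperimetry~\cite{Bo}]\label{thm:iso}
If a set has standard Gaussian measure $\Phi(x)$, then its $a$-neighbourhood has measure at least $\Phi(x+a)$.
\end{theorem}

By the Neyman--Pearson lemma, a translate of such a set by a vector of length $a$ has measure at most $\Phi(x+a)$. Put $P_j(a)=\PP[H_j>-a]$, and note that $P_j(0)/16\le f_t((j,\rho)\mid X)\le P_j(0)$.

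\begin{claim}\label{clm:shift}
Let $s_j\ge L^4$. Then
\begin{align}
|P_j(a)-P_j(0)|&\le C|a|\sqrt{L/s_j}\,P_j(0)+e^{-cL}&&\text{if }|a|\le5L,\label{eq:up}\\
P_j(a)-P_j(0)&\ge ca\,P_j(0)/\sqrt T&&\text{if }0\le a\le1\text{ and }P_j(0)\le2/3.\label{eq:low}
\end{align}
\end{claim}

\begin{proof}
Write the normal variables as multiples of the coordinates of a standard Gaussian vector, and let $\psi(a)=\Phi^{-1}(P_j(a))$.

Adding $a$ to $\zeta_j$ and subtracting $a$ from $\xi^+$ raises $G_j$ by $a$ and fixes all other $G_k$. This is a translation of length $O(|a|/\sqrt{s_j})$, so $|\psi(a)-\psi(0)|\le C|a|/\sqrt{s_j}$. If $\psi(0)\ge-\sqrt L$, then~\eqref{eq:up} follows since $(\log\Phi)'(x)=O(\sqrt L)$ for $x\ge-2\sqrt L$. Otherwise both probabilities are at most $e^{-cL}$.

Each $G_k$, and hence $H_j$, is an $O(\sqrt T)$-Lipschitz function of the standard Gaussian vector. By Theorem~\ref{thm:iso}, $\psi(a)\ge\psi(0)+ca/\sqrt T$ for $a\ge0$. This gives~\eqref{eq:low}, since $(\log\Phi)'(x)\ge c$ for $x\le2$.
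\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Given $\F_{t-1}$, let $\zeta_j^\circ$ and $\xi^{\circ\tau}$ be the centred versions of $e(t,S_j)$ and $e(t,U_t^\tau)$. They are independent sums of independent centred Bernoulli variables. By~\eqref{eq:typ}, the standard deviations of $\zeta_j^\circ$ and $\zeta_j$ differ by $O(\eta\sqrt{s_j})=O(1/L)$. By Theorem~\ref{thm:sak} there is a coupling in which w.o.p. all differences $|\zeta_j^\circ-\zeta_j|$ and $|\xi^{\circ\tau}-\xi^\tau|$ are at most $L$.

Let $\Delta^\circ=d_t-rn$. By~\eqref{eq:typ},
$$\Delta^\circ=b_t+\sum_k\zeta_k^\circ+\xi^{\circ+}+\xi^{\circ-}+O(KL^2).$$
So w.o.p. $\Delta^\circ=\Delta+O(KL^2)$ and $|\Delta^\circ|\le3\sqrt{nL}$. Using~\eqref{eq:typ} again,
$$\frac{d_t\vol(S_j)}\mu=\frac{\vol(S_j)}n+\frac{s_j}n\Delta^\circ+O\Big(\frac{s_jL}n\Big).$$
Combining this with~\eqref{eq:track} and $TKL^2=o(n)$, we find that w.o.p.
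\begin{equation}\label{eq:couple}
|g_t(S_j)-G_j|\le2L\ \text{ for all clusters }S_j,\qquad|\omega_t^\tau-\tilde\omega^\tau|=O(L/N).
\end{equation}
For the second bound we used that $\omega_t^\tau=\xi^{\circ\tau}/|U_t^\tau|-\Delta^\circ/n$. Also, w.o.p. the best singleton has gain in $(0,1]$.

On these events, $t$ joins $S_j$ if $H_j>5L$, and does not if $H_j\le-5L$. Moreover, $\Pi_\rho(\omega_t)$ and $\Pi_\rho(\tilde\omega)$ differ by $O(N^{-1/2})$. Hence
$$|\pi_t(i)-f(i)|\le P_j(5L)-P_j(-5L)+CN^{-1/2}P_j(5L)+e^{-cL},$$
and~\eqref{eq:up} gives the first assertion.

For the second, let $J=\{j:s_j\ge L^4\}$, which we may assume to be non-empty, and put
$$F(a)=\PP\Big[\max_{j\in J}G_j\le\max_{0\le k\le K,\ k\notin J}G_k-a\Big].$$
Then $1-\sum_{i\text{ large}}f(i)=F(0)$, and by~\eqref{eq:couple} we have $F(5L)\le1-\sum_{i\text{ large}}\pi_t(i)+e^{-cL}$. So it suffices to show that $F(0)\le CF(5L)+O(n^{-10})$.

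Replace $\Delta$ by $b_t+\xi^++\xi^-$. This changes the joint density of $(\zeta_1,\dots,\zeta_K,\Delta)$ by a factor $\exp(O(L\sqrt{T/N}))=1+o(1)$, w.o.p. under both laws. We may therefore assume that $\Delta$ is independent of the $\zeta_k$. Given $\Delta$ and the $\zeta_k$ with $k\notin J$, the event defining $F(a)$ has probability
$$\prod_{j\in J}\Phi\big(x_j-a/\sqrt{v_j}\big)$$
for some numbers $x_j$. Here $5L/\sqrt{v_j}=O(1/L)$.

We may suppose that the product is at least $n^{-10}$ for $a=0$, and then all $x_j\ge-\sqrt L$. The factors with $x_j>\sqrt L$ are $1-O(e^{-cL})$ for both $a=0$ and $a=5L$. The function $\log(-\log\Phi(x))$ has derivative $O(1+|x|)$. So in passing from $a=0$ to $a=5L$, each other factor is raised to a power at most $1+CL^{-1/2}$. Since $L^{-1/2}\log n\le1$, the product loses only a constant factor.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reinf}]
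Realise the urns for $X$ and $X'$ with the same standard Gaussian vector, and put $\beta=\sqrt{L/s_j}$. The move increases $\delta\sigma M_j$ by $\delta$ and $s_j$ by one. It changes $\eta y_j^\sigma$ by $\pm\eta=O(\beta)$ and $\sqrt{v_j}$ by $O(1/\sqrt{s_j})$.

Hence w.o.p. $\zeta_j$ and $\Delta$ change by $O(\beta)$, and $|\Delta|/n=O(\beta)$. Then $H_j$ increases by at least $a=\delta-C\beta$, and $\Pi_\rho(\tilde\omega)$ changes by $O(\beta/(n\eta))=O(1/s_j)$. Therefore
$$f_t(i\mid X')\ge(1-C/s_j)\,\EE\big[\one\{H_j>-a\}\,\Pi_\rho(\tilde\omega)\big]-e^{-cL},$$
where the expectation refers to the state $X$. Additive errors $e^{-cL}$ are negligible because $f_t(i\mid X)\ge n^{-5}$.

Suppose first that $a<\delta/2$. Since $a\ge-C\beta$, by~\eqref{eq:up} the expectation is at least $(1-CL/s_j)f_t(i\mid X)$. In this case $\delta=O(\beta)$, so $\delta/\sqrt T=O(L/s_j)$, and the lemma follows.

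Now suppose that $a\ge\delta/2$. Then the expectation is at least
$$f_t(i\mid X)+\tfrac1{16}\big(P_j(\delta/2)-P_j(0)\big).$$
This suffices if the step is right. If it is wrong, then $\sigma M_k\ge\sigma M_j$ for some $k\ne j$, where we allow $k=0$ with $M_0=s_0=0$. The normal variable $G_j-G_k$ has mean at most $C\eta(s_j+s_k)$ and standard deviation at least $c\sqrt{s_j+s_k}$. By~\eqref{eq:par} we get $P_j(0)\le\PP[G_j>G_k]\le2/3$, and~\eqref{eq:low} completes the proof.
\end{proof}

\section{Three blocks: proof of Proposition~\ref{prop:three}}\label{sec:three}

Now $r=(p+2q)/3$, and constants depend on $p$ and $q$. Lemma~\ref{lem:seeds} and the exposure of Section~\ref{sec:begin} carry over to three labels with the same proofs. Call $V_1\cup V_2$ and $V_3$ the two \emph{groups}, and let $t_0$ be a large constant. With probability at least $1/2$, for every $t\ge t_0$ each block has $t/3\pm t/100$ vertices in $[t]$. Fix such an order.

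Let $\mathcal E$ be the following event. Each $v\le t_0$ is adjacent to all earlier vertices of its own group and to the seed chosen by the first of them, and to no earlier vertex or seed of the other group. This prescribes boundedly many edges, each with conditional probability close to $p$ or $q$. So $\PP[\mathcal E]$ is bounded away from zero. On $\mathcal E$, up to an event of probability $o(1)$, the first $t_0$ steps produce one cluster for each group.

For a group $\Gamma$ and $v>t_0$, consider $e(v,\Gamma\cap[v-1])-r|\Gamma\cap[v-1]|$. Each vertex in the block of $v$ contributes $2(p-q)/3$ to its mean, and each other vertex contributes $-(p-q)/3$. So the mean is at least $2cv$ if $v\in\Gamma$ and at most $-2cv$ otherwise, with $c$ independent of $t_0$.

Given $\F_{t_0}$, provided that the densities $\varphi$ are within $o(1)$ of their means, a deviation of $cv$ has probability $O(e^{-c'v})$ for $t_0<v\le N$. These probabilities sum to at most $1/2$ if $t_0$ is large. For $v>N$, an unconditional union bound shows that w.h.p. no such deviation occurs. The true gains differ from these quantities by $o(v)+O(1)$. So with probability bounded away from zero every $v>t_0$ chooses the cluster of its own group, and the first sweep ends in $\{V_1\cup V_2,V_3\}$.

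The same calculation for the whole groups shows that w.h.p. this partition is stable and has positive modularity. Hence it is the output. \qed

\section{Discussion}

We have shown that on dense graphs with two blocks the Louvain algorithm achieves exact recovery within a polylogarithmic factor of the information-theoretic threshold. The outcome is decided in the first $(p-q)^{-2}\operatorname{polylog}n$ steps. About the later sweeps we used only that they never lower the modularity and end in a stable partition.

Our proof does not cover sparse graphs, and we expect a real obstruction there. When $p$ is much smaller than $n^{-1/2}$, a vertex rarely has two neighbours in the same small community. The sweeps should then stop at small communities that mix the blocks, which contraction cannot repair. This is only a heuristic. It suggests that for a fixed ratio $q/p\in(0,1)$ the threshold for exact recovery lies at $p=n^{-1/2+o(1)}$.

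For three or more blocks, Proposition~\ref{prop:three} shows that the algorithm may merge blocks. It would be interesting to decide whether this is the only way in which it fails on dense graphs, that is, whether w.h.p. every community in the output is a union of blocks.

\begin{thebibliography}{99}

\bibitem{BC} P.~J. Bickel and A.~Chen, A nonparametric view of network models and Newman--Girvan and other modularities, \emph{Proc. Natl. Acad. Sci. USA} 106 (2009), 21068--21073.

\bibitem{BGLL} V.~D. Blondel, J.-L. Guillaume, R.~Lambiotte and E.~Lefebvre, Fast unfolding of communities in large networks, \emph{J. Stat. Mech.} (2008), P10008.

\bibitem{Bo} C.~Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{CI} T.~Carson and R.~Impagliazzo, Hill-climbing finds random planted bisections, \emph{Proc. SODA}, 2001.

\bibitem{CKMS} V.~Cohen-Addad, A.~Kosowski, F.~Mallmann-Trenn and D.~Saulpic, On the power of Louvain in the stochastic block model, \emph{Advances in Neural Information Processing Systems} 33, 2020.

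\bibitem{CK} A.~Condon and R.~M. Karp, Algorithms for graph partitioning on the planted partition model, \emph{Random Structures Algorithms} 18 (2001), 116--140.

\bibitem{FKM} N.~Fountoulakis, M.~Kang and T.~Makai, Resolution of a conjecture on majority dynamics: rapid stabilisation in dense random graphs, \emph{Random Structures Algorithms} 57 (2020), 1134--1156.

\bibitem{GNS} R.~Gheissari, C.~M. Newman and D.~L. Stein, Zero-temperature dynamics in the dilute Curie--Weiss model, arXiv:1707.08875.

\bibitem{GS} G.~Goel and A.~Sah, Majority dynamics on sparse random graphs, arXiv:2609.14957.

\bibitem{JS} M.~Jerrum and G.~B. Sorkin, The Metropolis algorithm for graph bisection, \emph{Discrete Appl. Math.} 82 (1998), 155--175.

\bibitem{LMRRW} K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman and D.~X. Wu, Locally stationary distributions: a framework for analyzing slow-mixing Markov chains, arXiv:2405.20849.

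\bibitem{MNS} E.~Mossel, J.~Neeman and A.~Sly, Consistency thresholds for the planted bisection model, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{NG} M.~E.~J. Newman and M.~Girvan, Finding and evaluating community structure in networks, \emph{Phys. Rev. E} 69 (2004), 026113.

\bibitem{Pe} R.~Pemantle, Nonconvergence to unstable points in urn models and stochastic approximations, \emph{Ann. Probab.} 18 (1990), 698--712.

\bibitem{Sa} A.~I. Sakhanenko, Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed, \emph{Trudy Inst. Mat. (Novosibirsk)} 3 (1984), 4--49.

\bibitem{Se} U.~Seifert, Entropy production along a stochastic trajectory and an integral fluctuation theorem, \emph{Phys. Rev. Lett.} 95 (2005), 040602.

\bibitem{St} I.~Stanton, Streaming balanced graph partitioning algorithms for random graphs, \emph{Proc. SODA}, 2014.

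\bibitem{Ve} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
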